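\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bI}{{\mathbf{I}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\Uch}{{\operatorname{Uch}}}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\GU}{{\operatorname{GU}}}
\newcommand{\St}{{\operatorname{St}}}
\newcommand{\thi}{{\tilde\phi}}
\let\al=\alpha
\let\sg=\sigma

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Frobenius--Schur indicators by counting flags]
{Frobenius--Schur indicators and the twisted involution module:
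a proof by counting flags}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G^F$ be a finite group of Lie type with Weyl group $W$. Geck and Malle
showed, type by type, that the Fourier transform of the Frobenius--Schur
indicators of the unipotent characters of $G^F$ yields the multiplicities in
the twisted involution module of $W$. We give a short proof by counting points
on Deligne--Lusztig varieties. It treats all types at once, including the
split, Suzuki and Ree groups, and needs neither the individual indicators nor
the decomposition of the module.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Throughout, $G$ is a connected reductive group over $\overline{\FF}_p$ and $F$
is an endomorphism of $G$, a power of which is a Frobenius map. We fix an
$F$-stable Borel subgroup $B_0$ and an $F$-stable maximal torus
$T_0\subseteq B_0$. They determine the Weyl group $W$, its simple reflections
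$S$, and an automorphism $\sg$ of $(W,S)$ induced by $F$. For $w\in W$ let
$R_w=R_{T_w,1}$ be the virtual character of $G^F$ constructed by Deligne and
Lusztig \cite{DL}. The irreducible constituents of the $R_w$ form the set
$\Uch(G^F)$ of unipotent characters. We regard the Frobenius--Schur indicator
as the linear form
\[ \nu(f)=\frac{1}{|G^F|}\sum_{g\in G^F}f(g^2) \]
on class functions of $G^F$.

Let $\tilde\rho$ be the character of Kottwitz' involution module, extended to
$\tilde W=W\rtimes\langle\sg\rangle$. The main theorem of Geck and Malle
\cite[Thm.~5.1]{GM13} says that, for twisted groups, Lusztig's Fourier
transform carries the indicators $\nu(\chi)$, $\chi\in\Uch(G^F)$, to the
multiplicities of $\tilde\rho$ on the coset $W.\sg$. The split case had been
deduced by Lusztig and Vogan \cite[6.4]{LV} from computations of Kottwitz
\cite{Ko} and Casselman \cite{Cas}. Both proofs evaluate the two sides
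separately for each Dynkin type. This requires the decomposition of the
involution module, the entries of the Fourier matrices, and the indicators
found by Ohmori \cite{Oh}, Lusztig \cite{Lu02} and Geck \cite{Ge03}. In the
twisted case one must also match the extensions of characters of $W$ chosen on
the two sides. We know of no earlier proof that avoids this case analysis.

In this paper we prove directly that
\[ \nu(R_w)=\tilde\rho(w\sg)\qquad\text{for all $w\in W$}. \]
The theorem of Geck and Malle follows at once, for arbitrary $G$ and $F$; see
Theorem~\ref{thm:main} and Corollary~\ref{cor:proj}. Both sides of the identity
turn out to be the value at $1$ of one polynomial $P_w$. In
Section~\ref{sec:mod} we define $P_w$ as a trace on a deformation of the
involution module. In Section~\ref{sec:flags} we show that $P_w(Q)$ counts
certain flags over $\FF_{Q^2}$. In Section~\ref{sec:DL}, Lang's theorem turns
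this count into the one which computes $\nu(R_w)$. Apart from that theorem and
the basic structure of reductive groups, the identity needs only the formula
for a Lefschetz number in terms of numbers of fixed points.

The separate steps have known sources. The deformation and its realisation on
flags are due to Lusztig and Vogan \cite[\S1]{LV}, and the passage to $u=1$ in
Lemma~\ref{lem:one} follows \cite[\S6]{LV} and Marberg \cite[\S2.1]{Mar}. We
include full proofs of what we need. Lemma~\ref{lem:descent} is an instance of
Shintani descent \cite{Sh}, whose use for relating Hecke algebras to points on
Deligne--Lusztig varieties goes back to Asai \cite{As}, Digne--Michel
\cite{DM85} and Lusztig \cite[Chap.~2]{LuB}. Kawanaka \cite[(1.1)]{Ka} used
descent to connect twisted indicators for $G(\FF_{q^2})$ with
$G(\FF_q)$-invariants; see also Shoji--Sorlin \cite[Prop.~1.9]{SS}. What we add
is the observation that descent turns the average over squares defining
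$\nu(R_w)$ into a trace on the Lusztig--Vogan module.

\section{The involution module and its deformation} \label{sec:mod}

Let $\bI=\{t\in W\mid t^2=1\}$ and let $V$ be the $\QQ$-vector space with basis
$(a_t)_{t\in\bI}$. In $\tilde W$ we have $\sg w\sg^{-1}=\sg(w)$. By definition,
$\tilde\rho$ is the character of the representation $\pi$ of $\tilde W$ on $V$
in which $s\in S$ and $\sg$ act by
\[ \pi(s)a_t=\begin{cases} -a_t&\text{if $st=ts$ and $l(st)<l(t)$},\\
   a_{sts}&\text{otherwise},\end{cases}
   \qquad\qquad \pi(\sg)a_t=a_{\sg(t)}. \]
(Remark~\ref{rem:rep} will reprove that these formulae define a
representation.)

Let $s\in S$, with simple root $\al$. For $t\in\bI$ we have $l(st)>l(t)$ if and
only if $t(\al)>0$, and $st=ts$ if and only if $t(\al)=\pm\al$. Put $t'=st$ if
$st=ts$, and $t'=sts$ otherwise. Then $t\mapsto t'$ is an involution of $\bI$.
The root $t'(\al)$ equals $-t(\al)$ in the first case and $-s(t(\al))$ in the
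second. Since $s$ preserves the sign of every root other than $\pm\al$, the
roots $t(\al)$ and $t'(\al)$ have opposite signs. So $\bI$ is partitioned into
pairs $(t,t')$ with $t(\al)>0$, which we call \emph{$s$-pairs}. They are of two
types, and to each type we attach a polynomial $c(u)$:
\begin{alignat*}{4}
 &\text{(a)}\quad st\ne ts,&\qquad& t'=sts,&\qquad& l(t')=l(t)+2,
   &\qquad& c(u):=1;\\
 &\text{(b)}\quad t(\al)=\al,&& t'=st,&& l(t')=l(t)+1,&& c(u):=u+1.
\end{alignat*}
As in \cite[0.2]{LV}, define an endomorphism $M_s(u)$ of $\QQ[u]\otimes V$ by
requiring that, for every $s$-pair $(t,t')$,
\begin{equation} \label{eq:M}
\begin{aligned}
 (M_s(u)+1)\,a_t&=c(u)\,(a_t+a_{t'}),\\
 (M_s(u)+1)\,a_{t'}&=(u^2+1-c(u))\,(a_t+a_{t'}).
\end{aligned}
\end{equation}
For each $w\in W$ we fix a reduced expression $w=s_1\cdots s_r$ and set
\[ P_w(u):=\tr\bigl(M_{s_1}(u)\cdots M_{s_r}(u)\,\pi(\sg)\bigr)\in\ZZ[u]. \]

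\begin{lem} \label{lem:one}
 We have $P_w(1)=\tilde\rho(w\sg)$.
\end{lem}

\begin{proof}
For an $s$-pair of type (a), both $M_s(1)$ and $\pi(s)$ interchange $a_t$ and
$a_{t'}$. For type (b), both send $a_{t'}$ to $-a_{t'}$, while
$M_s(1)a_t=a_t+2a_{t'}$ and $\pi(s)a_t=a_t$.

Let $X(T_0)$ be the character group of $T_0$. Grade $V$ by letting $\deg a_t$
be the dimension of the $(-1)$-eigenspace of $t$ on $X(T_0)\otimes\RR$. On this
space $t$ is conjugate to $sts$, and also to $\sg(t)$ by the invertible map
induced by $F$. Hence $\pi(s)$ and $\pi(\sg)$ preserve degrees. In type (b),
$t$ and $t'$ agree on the reflecting hyperplane of $s$, which they stabilise,
while $t(\al)=\al$ and $t'(\al)=-\al$. Thus $\deg a_{t'}=\deg a_t+1$. So
$M_s(1)-\pi(s)$ raises degrees, and the trace defining $P_w(1)$ is unchanged if
each $M_{s_i}(1)$ is replaced by $\pi(s_i)$.
\end{proof}

\section{Flags over a quadratic extension} \label{sec:flags}

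\subsection{}
Let $\cB=G/B_0$, and let $\dot w\in N_G(T_0)$ denote a representative of
$w\in W$. We write $d(xB_0,yB_0)=w$ if $x^{-1}y\in B_0\dot wB_0$. The function
$d$ is $G$-invariant, and
\[ d(B',B)=d(B,B')^{-1},\qquad d(F(B),F(B'))=\sg(d(B,B')). \]
We use the following standard forms of the Bruhat decomposition
\cite[1.2]{DL} and of the Lang--Steinberg theorem \cite[21.7, 21.11]{MT}.
\begin{itemize}
\item[(B)] If $l(ww')=l(w)+l(w')$, then $d(B,B'')=ww'$ if and only if there is
 $B'\in\cB$ with $d(B,B')=w$ and $d(B',B'')=w'$. Such a $B'$ is unique.
\item[(L)] Let $\Phi$ be a positive power of $F$. The map
 $x\mapsto x^{-1}\Phi(x)$ from $G$ to $G$ is surjective. Suppose that $G$ acts
 transitively on a non-empty set $\cO$ with closed connected stabilisers, and
 that $\Phi'\colon\cO\to\cO$ satisfies $\Phi'(g.o)=\Phi(g).\Phi'(o)$. Then the
 fixed points of $\Phi'$ form a single, non-empty $G^\Phi$-orbit.
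\end{itemize}

Choose $\delta\ge1$ such that $\sg^\delta=\id$ and $F^\delta$ is the Frobenius
map of a rational structure over a finite field $\FF_q$. Let $n\ge1$ and put
\[ \Phi:=F^{\delta n},\qquad Q:=q^n,\qquad Y:=\cB^{\Phi^2}. \]
Then $\Phi$ preserves $d$. For $B\in Y$ we therefore have
$d(B,\Phi(B))=d(\Phi(B),B)$, so this element lies in $\bI$. Thus $Y$ is the
disjoint union of the sets
\[ Y_t:=\{B\in Y\mid d(B,\Phi(B))=t\}\qquad(t\in\bI). \]
Note that $F$ maps $Y_t$ bijectively onto $Y_{\sg(t)}$.

\emph{Each $Y_t$ is a single $G^\Phi$-orbit.} Indeed, $G$ acts transitively on
$\{(B,B')\mid d(B,B')=t\}$, with stabilisers conjugate to the connected group
$B_0\cap\dot tB_0\dot t^{-1}$. Now apply (L) to the map
$\Phi'(B,B')=(\Phi(B'),\Phi(B))$, whose fixed points are the pairs
$(B,\Phi(B))$ with $B\in Y_t$.

\subsection{}
For $s\in S$, the condition $d(B,B')\in\{1,s\}$ is an equivalence relation on
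$Y$. We call its classes \emph{$s$-lines}. They are permuted by $G^\Phi$.

\begin{lem} \label{lem:line}
 Let $(t,t')$ be an $s$-pair. Every $s$-line which meets $Y_t\cup Y_{t'}$
 consists of $c(Q)$ points of $Y_t$ and $Q^2+1-c(Q)$ points of $Y_{t'}$.
\end{lem}

\begin{proof}
Both numbers are positive and $Y_t,Y_{t'}$ are orbits, so it is enough to find
one $s$-line of this form. By (L), there is $x\in G$ with $\Phi(x)=x\dot t$.
Then $\Phi^2(x)=xk$ with $k=\dot t\,\Phi(\dot t)\in T_0$, so $B:=xB_0$ lies in
$Y_t$. We consider the $s$-line through $B$.

Let $U_\al\cong\overline{\FF}_p$ be the root subgroup for the simple root $\al$
of $s$. The flags $B'\in\cB$ with $d(B,B')=s$ are the pairwise distinct flags
$B_v:=xv\dot sB_0$, where $v\in U_\al$. Put
$\psi(g)=\dot t\,\Phi(g)\,\dot t^{-1}$, so that $\psi^2(g)=k\Phi^2(g)k^{-1}$
and $\Phi^2(B_v)=B_{\psi^2(v)}$. On $U_\al$, the map $\psi^2$ has the form
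$a\mapsto\lambda a^{Q^2}$ with $\lambda\ne0$. Hence our line consists of $B$
and the $Q^2$ flags $B_v$ with $\psi^2(v)=v$.

In type (a), applying (B) to the sequence $B_v,B,\Phi(B),\Phi(B_v)$ gives
$d(B_v,\Phi(B_v))=sts=t'$ for all $v$, as required.

In type (b), $\psi$ itself stabilises $U_\al$ and acts on it by
$a\mapsto\mu a^Q$ with $\mu\ne0$. We have
\[ (xv\dot s)^{-1}\Phi(xv\dot s)
   =\bigl(\dot s^{-1}v^{-1}\psi(v)\dot s\bigr)
    \bigl(\dot s^{-1}\dot t\,\Phi(\dot s)\bigr). \]
The second factor is a representative of $sts=t$. The first factor is $1$ if
$\psi(v)=v$, and otherwise lies in
$U_{-\al}\setminus\{1\}\subseteq B_0\dot sB_0$. As $l(st)>l(t)$, we find that
$d(B_v,\Phi(B_v))$ equals $t$ for the $Q$ fixed points $v$ of $\psi$, and
$st=t'$ for all other $v$. These $Q$ points are also fixed by $\psi^2$. So,
counting $B$, the line has $Q+1$ points in $Y_t$, and its other points lie in
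$Y_{t'}$.
\end{proof}

\begin{prop} \label{prop:trace}
 For every $w\in W$ we have
 \[ P_w(Q)=\frac1{|G^\Phi|}\sum_{h\in G^\Phi}
    \bigl|\{B\in Y\mid d(B,hF(B))=w\}\bigr|. \]
\end{prop}

\begin{proof}
Identify $a_t$ with the characteristic function of $Y_t$, so that $V$ becomes
the space of $G^\Phi$-invariant functions $Y\to\QQ$. Define
$\tau_w\colon V\to V$ by
\[ (\tau_wf)(B)=\sum_{B'\in Y,\ d(B,B')=w}f(B'). \]
The operator $\tau_s+1$ sums a function over $s$-lines. So
Lemma~\ref{lem:line} and \eqref{eq:M} give $\tau_s=M_s(Q)$. In (B), if $B$ and
$B''$ lie in $Y$ then so does $B'$, by uniqueness. Hence
\begin{equation} \label{eq:tau}
 \tau_w=\tau_{s_1}\cdots\tau_{s_r}=M_{s_1}(Q)\cdots M_{s_r}(Q).
\end{equation}
It follows that $P_w(Q)=\sum_{t\in\bI}m_t$, where $m_t$ is the coefficient of
$a_t$ in $\tau_wa_{\sg(t)}$, that is,
\[ m_t=\bigl|\{B'\in Y_{\sg(t)}\mid d(B,B')=w\}\bigr|
   \qquad\text{for any $B\in Y_t$}. \]
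Now fix $B\in Y_t$. As $h$ runs over $G^\Phi$, the flag $hF(B)$ takes each
value in the orbit $Y_{\sg(t)}$ equally often. So $B$ contributes
$m_t/|Y_{\sg(t)}|$ to the right hand side of the proposition. Since
$|Y_t|=|Y_{\sg(t)}|$, the whole of $Y_t$ contributes $m_t$.
\end{proof}

\begin{rem} \label{rem:rep}
Equation \eqref{eq:tau} holds for every reduced expression and for infinitely
many $Q$, so the $M_s(u)$ satisfy the braid relations. By the proof of
Lemma~\ref{lem:one}, $M_s(1)$ is block triangular with diagonal part $\pi(s)$,
so the $\pi(s)$ satisfy them too. The other defining relations of $\tilde W$
are evident. Thus $\pi$ is indeed a representation.
\end{rem}

\section{Deligne--Lusztig varieties} \label{sec:DL}

For $w\in W$, consider the variety
\[ X_w:=\{B\in\cB\mid d(B,F(B))=w\}. \]
It is stable under $G^F$ and under $F^\delta$. By definition, $R_w(g)$ is the
alternating sum of the traces of $g\in G^F$ on the $\ell$-adic cohomology
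groups of $X_w$ with compact support; see \cite[1.5]{DL}, and
\cite[\S11]{DL} for the Suzuki and Ree groups. Grothendieck's trace formula,
applied with the Frobenius map $F^{2\delta}$, gives the usual description of
this number:
\begin{equation} \label{eq:lef}
 R_w(g)=-\lim_{z\to\infty}\ \sum_{n\ge1}\bigl|X_w^{gF^{2\delta n}}\bigr|\,z^n.
\end{equation}
Here the power series is the expansion of a rational function of $z$, and the
limit is that of the rational function; see \cite[Cor.~10.5]{DM91} or the proof
of \cite[Prop.~3.3]{DL}.

\begin{lem} \label{lem:descent}
 For $n\ge1$, $\Phi=F^{\delta n}$ and $Q=q^n$, we have
 \[ \frac1{|G^F|}\sum_{g\in G^F}\bigl|X_w^{g^2\Phi^2}\bigr|=P_w(Q). \]
\end{lem}

\begin{proof}
For $x\in G$ put $h_x=x^{-1}F(x)$ and $g_x=x\Phi(x)^{-1}$. Since $F$ and $\Phi$
commute, the conditions $\Phi(h_x)=h_x$ and $F(g_x)=g_x$ are equivalent. Let
$Z$ be the set of all $x$ satisfying them. By (L), the map $x\mapsto h_x$ sends
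$Z$ onto $G^\Phi$, with fibres $G^Fx$. Likewise $x\mapsto g_x$ sends $Z$ onto
$G^F$, with fibres $xG^\Phi$.

For $x\in Z$ and $B\in\cB$ we have
\[ d(xB,F(xB))=d(B,h_xF(B))\qquad\text{and}\qquad g_x\Phi(xB)=x\Phi(B). \]
Since $\Phi(g_x)=g_x$, applying the second formula twice gives
$g_x^2\Phi^2(xB)=x\Phi^2(B)$. Therefore $B\mapsto xB$ is a bijection
\[ \{B\in Y\mid d(B,h_xF(B))=w\}\longrightarrow X_w^{g_x^2\Phi^2}. \]
Now average the cardinalities of both sides over the finite set $Z$ and apply
Proposition~\ref{prop:trace}.
\end{proof}

\begin{prop} \label{prop:nu}
 For every $w\in W$ we have $\nu(R_w)=\tilde\rho(w\sg)$.
\end{prop}

\begin{proof}
Write $P_w(u)=\sum_jb_ju^j$. By \eqref{eq:lef} and Lemma~\ref{lem:descent},
\[ \nu(R_w)=-\lim_{z\to\infty}\sum_{n\ge1}P_w(q^n)z^n
   =-\lim_{z\to\infty}\sum_jb_j\,\frac{q^jz}{1-q^jz}=\sum_jb_j=P_w(1). \]
This equals $\tilde\rho(w\sg)$ by Lemma~\ref{lem:one}.
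\end{proof}

\begin{exmp}
Let $G^F$ be a unitary group $\GU_3$, with $S=\{s_1,s_2\}$ and longest element
$w_0$. The $s_1$-pairs are $(1,s_1)$, of type (b), and $(s_2,w_0)$, of
type~(a). As $\sg$ interchanges $s_1$ and $s_2$, only $a_1$ and $a_{w_0}$
contribute to $P_{s_1}$. We get $P_{s_1}(u)=u+(u^2-1)$, so $\nu(R_{s_1})=1$.
Now $R_{s_1}=1-\chi-\St$, where $\chi$ is the cuspidal unipotent character and
the Steinberg character $\St$ has indicator $1$. Thus $\nu(\chi)=-1$, in
agreement with \cite{Oh}.
\end{exmp}

\section{The Fourier transform of the indicators} \label{sec:FS}

\subsection{}
For each $\sg$-stable irreducible character $\phi\in\Irr(W)^\sg$, choose any
extension $\thi$ to $\tilde W$. The restrictions of the $\thi$ to $W.\sg$ form
an orthonormal basis of the class functions on that coset, for the inner
product $|W|^{-1}\sum_{w}f(w\sg)\overline{f'(w\sg)}$. To such a class function
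$f$ one attaches
\[ R_f:=\frac1{|W|}\sum_{w\in W}f(w\sg)\,R_w. \]

The Fourier matrix of $(W,\sg)$ has its rows indexed by $\Uch(G^F)$ and its
columns by a set containing $\Irr(W)^\sg$. The theorem of Geck and Malle
involves only the columns indexed by $\Irr(W)^\sg$, where the entry in position
$(\chi,\phi)$ is $\langle\chi,R_\thi\rangle$. This identification is
\cite[Main Theorem~4.23]{LuB} (see \cite{GM03} for the Suzuki and Ree groups).
It belongs to the setting in which the theorem is stated in
\cite[\S5.1]{GM13}, and we use it only to translate the formula below into that
language.

\begin{thm}[Geck--Malle; Lusztig--Vogan for $\sg=\id$] \label{thm:main}
 Let $G$ and $F$ be as in Section~\ref{sec:intro}, and write
 $\tilde\rho=\sum_{\phi\in\Irr(W)^\sg}n_\phi\,\thi$ on $W.\sg$. Then
 \[ n_\phi=\sum_{\chi\in\Uch(G^F)}\nu(\chi)\,\langle\chi,R_\thi\rangle
    \qquad\text{for all $\phi\in\Irr(W)^\sg$}. \]
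 In other words, the Fourier transform of the vector of Frobenius--Schur
 indicators of the unipotent characters, restricted to $\Irr(W)^\sg$, is the
 vector $(n_\phi)$.
\end{thm}

\begin{proof}
Each $R_w$ is an integral combination of unipotent characters, so
Proposition~\ref{prop:nu} says that
\begin{equation} \label{eq:nu}
 \sum_{\chi\in\Uch(G^F)}\nu(\chi)\,\langle\chi,R_w\rangle=\tilde\rho(w\sg).
\end{equation}
Multiply by $\overline{\thi(w\sg)}$ and average over $w\in W$.
\end{proof}

\subsection{}
We also obtain the version without choices of extensions,
\cite[Cor.~5.3]{GM13}. No reduction to simple groups is needed.

\begin{cor} \label{cor:proj}
 The orthogonal projection of $\sum_{\chi\in\Uch(G^F)}\nu(\chi)\,\chi$ onto
 the span of the $R_w$, $w\in W$, is $R_{\tilde\rho}$.
\end{cor}

\begin{proof}
By the orthogonality relations \cite[Thm.~6.8 and \S11]{DL},
$\langle R_y,R_w\rangle$ is the number of $x\in W$ with
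$x(w\sg)x^{-1}=y\sg$. Hence
$\langle R_{\tilde\rho},R_w\rangle=\tilde\rho(w\sg)$. By \eqref{eq:nu}, the
difference $\sum_\chi\nu(\chi)\chi-R_{\tilde\rho}$ is orthogonal to every
$R_w$.
\end{proof}

\begin{rem}
The paper \cite{GM13} also lists the numbers $n_\phi$ in each twisted type, and
it defines formal indicators for twisted dihedral groups. Our argument neither
uses nor reproduces these lists. It does not apply to non-crystallographic
dihedral groups, for which there is no group $G$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{As} {\sc T.~Asai}, On the zeta functions of the varieties $X(w)$ of
the split classical groups and the unitary groups. \emph{Osaka J. Math.}
{\bf 20} (1983), 21--32.

\bibitem{Cas} {\sc W.~Casselman}, Verifying Kottwitz' conjecture by computer.
\emph{Represent. Theory} {\bf 4} (2000), 32--45.

\bibitem{DL} {\sc P.~Deligne and G.~Lusztig}, Representations of reductive
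groups over finite fields. \emph{Ann. of Math.} {\bf 103} (1976), 103--161.

\bibitem{DM85} {\sc F.~Digne and J.~Michel}, Fonctions $L$ des vari\'et\'es de
Deligne--Lusztig et descente de Shintani. \emph{M\'em. Soc. Math. France}
{\bf 20} (1985).

\bibitem{DM91} {\sc F.~Digne and J.~Michel}, \emph{Representations of Finite
Groups of Lie Type}. London Math. Soc. Student Texts 21, Cambridge University
Press, 1991.

\bibitem{Ge03} {\sc M.~Geck}, Character values, Schur indices and character
sheaves. \emph{Represent. Theory} {\bf 7} (2003), 19--55.

\bibitem{GM03} {\sc M.~Geck and G.~Malle}, Fourier transforms and Frobenius
eigenvalues for finite Coxeter groups. \emph{J. Algebra} {\bf 260} (2003),
162--193.

\bibitem{GM13} {\sc M.~Geck and G.~Malle}, Frobenius--Schur indicators of
unipotent characters and the twisted involution module. \emph{Represent.
Theory} {\bf 17} (2013), 180--198. Numbering as in arXiv:1204.3590.

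\bibitem{Ka} {\sc N.~Kawanaka}, On subfield symmetric spaces over a finite
field. \emph{Osaka J. Math.} {\bf 28} (1991), 759--791.

\bibitem{Ko} {\sc R.~E.~Kottwitz}, Involutions in Weyl groups.
\emph{Represent. Theory} {\bf 4} (2000), 1--15.

\bibitem{LuB} {\sc G.~Lusztig}, \emph{Characters of Reductive Groups over a
Finite Field}. Ann. of Math. Studies 107, Princeton University Press, 1984.

\bibitem{Lu02} {\sc G.~Lusztig}, Rationality properties of unipotent
representations. \emph{J. Algebra} {\bf 258} (2002), 1--22.

\bibitem{LV} {\sc G.~Lusztig and D.~A.~Vogan, Jr.}, Hecke algebras and
involutions in Weyl groups. \emph{Bull. Inst. Math. Acad. Sinica (N.S.)}
{\bf 7} (2012), 323--354.

\bibitem{MT} {\sc G.~Malle and D.~Testerman}, \emph{Linear Algebraic Groups and
Finite Groups of Lie Type}. Cambridge University Press, 2011.

\bibitem{Mar} {\sc E.~Marberg}, How to compute the Frobenius--Schur indicator
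of a unipotent character of a finite Coxeter system. \emph{Adv. Math.}
{\bf 240} (2013), 484--519.

\bibitem{Oh} {\sc Z.~Ohmori}, The Schur indices of the cuspidal unipotent
characters of the finite unitary groups. \emph{Proc. Japan Acad. Ser. A}
{\bf 72} (1996), 111--113.

\bibitem{Sh} {\sc T.~Shintani}, Two remarks on irreducible characters of finite
general linear groups. \emph{J. Math. Soc. Japan} {\bf 28} (1976), 396--414.

\bibitem{SS} {\sc T.~Shoji and K.~Sorlin}, Subfield symmetric spaces for finite
special linear groups. arXiv:math/0403039.

\end{thebibliography}

\end{document}
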